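\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[Limit laws for nodal intersections]{A short proof of the limit laws
for nodal intersections of arithmetic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

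\begin{abstract}
We consider the number of zeros of a random Gaussian toral eigenfunction
along a fixed smooth curve with nowhere vanishing curvature. Rossi and Wigman
showed that it is asymptotically Gaussian in the generic case. For ``static''
curves and well-separated lattice points they found its variance and a
non-Gaussian limit law.

We give a short proof of both theorems. Up to a negligible error in $L^2$, the
number of zeros is a linear or a quadratic function of a single sum of
independent random vectors in the plane. The proof uses neither the two-point
correlation function of the zeros nor any earlier result on the variance.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Toral nodal intersections}

Let $\T=\R^2/\Z^2$, and let $S$ be the set of positive integers that are sums
of two squares. For $n\in S$ put
\[
\Lambda=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad N=N_n=\#\Lambda .
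\]
The divisor bound gives $N\ll_\varepsilon n^\varepsilon$ for every
$\varepsilon>0$. The real Laplace eigenfunctions with eigenvalue $4\pi^2n$ are
\[
T_n(z)=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}a_\lambda e_\lambda(z),\qquad
e_\lambda(z)=e^{2\pi i\langle\lambda,z\rangle},\quad
a_{-\lambda}=\overline{a_\lambda}.
\]
Throughout, $\Cc\subset\T$ is a fixed smooth curve of length $L$ with nowhere
zero curvature, $\gamma:[0,L]\to\T$ is its arc-length parametrization, and
$\dot\gamma(t)=(\cos\phi(t),\sin\phi(t))$. The number $\Zc_n$ of \emph{nodal
intersections} is the number of zeros of $T_n\circ\gamma$.

\subsection{Arithmetic random waves}

Let $\Lambda^+\subset\Lambda$ contain one point of each pair $\pm\lambda$. From
now on the $a_\lambda$, $\lambda\in\Lambda^+$, are independent standard complex
Gaussians. Write $\theta_\lambda$ for the argument of $\lambda$, and
$\mu_n=N^{-1}\sum_{\lambda\in\Lambda}\delta_{\theta_\lambda}$. This probability
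measure on $\R/2\pi\Z$ is \emph{symmetric}, by which we mean invariant under
$\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi/2$. For a symmetric
probability measure $\mu$ set
\begin{gather*}
\widehat\mu(4)=\int\cos4\theta\,d\mu(\theta),\qquad
B_\Cc(\mu)=\int\Big(\int_0^L\cos^2(\theta-\phi(t))\,dt\Big)^2d\mu(\theta),\\
A_\Cc(\mu)=\iint\Big(\int_0^L\cos^2(\theta-\phi(t))\cos^2(\theta'-\phi(t))\,dt
\Big)^2d\mu(\theta)\,d\mu(\theta').
\end{gather*}
Rudnick and Wigman \cite{RuW} (see also \cite{RWY}) proved that
$\E\Zc_n=\sqrt{2n}\,L$ and
\begin{equation}\label{RWvar}
\Var(\Zc_n)=(4B_\Cc(\mu_n)-L^2)\frac nN+O\Big(\frac n{N^{3/2}}\Big).
\end{equation}

\subsection{Statement of main results}

The two theorems below are due to Rossi and Wigman
\cite[Theorems 1.1 and 1.3]{RoW}. We write
$\widetilde\Zc_n=(\Zc_n-\E\Zc_n)/\sqrt{\Var(\Zc_n)}$.

\begin{theorem}\label{th1}
Let $\{n\}\subset S$ be such that $N_n\to\infty$ and $4B_\Cc(\mu_n)-L^2$ is
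bounded away from zero. Then $\widetilde\Zc_n$ converges in law to a standard
Gaussian.
\end{theorem}

The second theorem concerns curves, such as circles, for which the main term of
\eqref{RWvar} always vanishes.

\begin{definition}
The curve $\Cc$ is \emph{static} if $4B_\Cc(\mu)=L^2$ for every symmetric
probability measure $\mu$. Given $\delta>0$, a sequence $\{n\}\subset S$ is
\emph{$\delta$-separated} if $|\lambda-\lambda'|\gg n^{1/4+\delta}$ for all
distinct $\lambda,\lambda'\in\Lambda$.
\end{definition}

\begin{notation}
Let $f$ and $g$ be the functions $\cos^2\phi$ and $\cos\phi\sin\phi$ minus their
respective averages over $[0,L]$. With $\eta=\widehat\mu(4)$, put
\[
c_1=2(1+\eta)\int_0^Lf^2,\qquad c_2=2(1-\eta)\int_0^Lg^2,\qquad
c_3=4\sqrt{1-\eta^2}\int_0^Lfg .
\]
For static $\Cc$ and a standard Gaussian vector $G=(G_1,G_2)$, define
\begin{equation}\label{M}
\Mc(\mu)=-\frac{c_1(G_1^2-1)+c_2(G_2^2-1)+c_3G_1G_2}
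{\sqrt{2(16A_\Cc(\mu)-L^2)}} .
\end{equation}
\end{notation}

\begin{theorem}\label{th2}
Let $\Cc$ be static, and let $\{n\}\subset S$ be $\delta$-separated with
$N_n\to\infty$.
\begin{enumerate}
\item The numbers $16A_\Cc(\mu_n)-L^2$ are bounded away from zero, and
\[
\Var(\Zc_n)\sim\frac n{4N^2}\,(16A_\Cc(\mu_n)-L^2).
\]
\item The variables $\Zc_n$ and $\Mc(\mu_n)$ can be coupled so that
$\widetilde\Zc_n-\Mc(\mu_n)\to0$ almost surely and in $L^1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Formula \eqref{M} corrects three misprints in the arXiv text of \cite{RoW}, where
the minus sign and the factor $2$ under the root are absent, and $c_2$ has $f$ in
place of $g$. For a circle and the uniform measure, the expression printed there
has variance $2$. Formula \eqref{M} gives $1-(G_1^2+G_2^2)/2$, in agreement with
\cite[Example 1.4]{RoW}.
\end{remark}

\subsection*{Conventions}
Implied constants may depend on $\Cc$, on the constants in the separation
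hypothesis when it is assumed, and on any parameter shown as a subscript. We
write $\|\cdot\|$ for the norm of $L^2(\Pb)$, and $O_{L^2}(\varepsilon)$ for a
random variable of norm $O(\varepsilon)$.

\subsection{Discussion}

The proof in \cite{RoW} follows the strategy of \cite{MPRW}, which is also used
for surfaces in \cite{MR}. It computes the variance twice. The variance of $\Zc_n$
comes from the two-point Kac--Rice formula: this means \eqref{RWvar} in the generic
case, and a fourth order expansion with eight moment asymptotics in the static
case. The variance of one chaotic component is computed separately. Since the
answers agree, the other components are negligible. The static limit law is then
derived from a limit theorem for processes on $[0,L]$.

We keep the chaos expansion and its splitting into diagonal and off-diagonal
terms, but need only upper bounds for what is discarded. The two-point function
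and the moment asymptotics disappear, and \eqref{RWvar} becomes a consequence.
The expansion is read off from the \emph{mean} number of zeros of a shifted wave,
so the fourth chaos is computed by algebra on ordinary polynomials. Both
variances and both limit laws then follow from the Central Limit Theorem in
$\R^2$. On the arithmetic side, one polynomial identity replaces the geometric
case analysis of \cite[Appendix E]{RoW}, and the Cauchy--Schwarz inequality
replaces its adaptation of Bourgain's argument to non-zero six-term sums.

Several ideas are borrowed. The division into singular and non-singular squares
appears in \cite{RuW}. Its use for bounding the tail of a chaos expansion
directly is due to Dalmao, Nourdin, Peccati and Rossi \cite{DNPR}; see also
\cite{PR}, and \cite{ST} for a coefficient bound like the one in
\eqref{pointwise}. Lemma \ref{local} is the argument of Nualart and Wschebor
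\cite{NW}. Lemma \ref{expansion} is the expansion of Kratz and Le\'on \cite{KL},
derived here from the classical $S$-transform, or Stroock's formula \cite{Str}.
The appendix uses Jarn\'\i k's triangle argument \cite{Jar}, and splits the
lattice sums into three ranges as in \cite[Appendix E]{RoW}.

Apart from textbook facts, we quote one result, needed only for Theorem
\ref{th2} and also used in \cite{RoW}. It is the bound of Bombieri and Bourgain
\cite{BB}, a consequence of the Szemer\'edi--Trotter theorem:
\begin{equation}\label{BB}
\#\{(\lambda_1,\dots,\lambda_6)\in\Lambda^6:\lambda_1+\dots+\lambda_6=0\}
\ll N^{7/2}\qquad(n\in S).
\end{equation}
The optimal bound $O(N^3)$ of the recent preprint \cite{XZ} is not required.

\section{Outline of the paper}

\subsection{On the proof of the main results}

Let $u(\theta)=(\cos2\theta,\sin2\theta)^{\top}$. For every symmetric $\mu$, with
$\eta=\widehat\mu(4)\in[-1,1]$, we have
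\begin{equation}\label{u}
\begin{gathered}
2\cos^2(\theta-\phi)=1+\langle u(\theta),u(\phi)\rangle,\qquad \int u\,d\mu=0,\\
\int uu^{\top}d\mu=\Sigma_\eta
:=\operatorname{diag}\Big(\frac{1+\eta}2,\frac{1-\eta}2\Big).
\end{gathered}
\end{equation}
Put $\eta_n=\widehat\mu_n(4)$. The main terms involve the wave only through
\[
V_n=\sqrt{\frac2N}\sum_{\lambda\in\Lambda^+}(|a_\lambda|^2-1)\,u(\theta_\lambda)
\in\R^2,
\]
and the curve only through the vector and the matrix
\[
J=\int_0^Lu(\phi(t))\,dt,\qquad
\Gamma=\int_0^Lu(\phi(t))\,u(\phi(t))^{\top}dt .
\]
We show that $\Zc_n$ fluctuates like a multiple of $\langle J,V_n\rangle$ in the
setting of Theorem \ref{th1}, and like a multiple of
$\langle\Gamma V_n,V_n\rangle$ in the setting of Theorem \ref{th2}.

\subsection{Chaos expansion}

Set $x_t=T_n(\gamma(t))$ and $y_t=x_t'/\sqrt{2\pi^2n}$, so that
\begin{equation}\label{xy}
\begin{split}
x_t&=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}a_\lambda e_\lambda(\gamma(t)),\\
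y_t&=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}
i\sqrt2\cos(\theta_\lambda-\phi(t))\,a_\lambda e_\lambda(\gamma(t)).
\end{split}
\end{equation}
These are real linear forms in $a=(a_\lambda)_{\lambda\in\Lambda}$. For fixed $t$
they are independent standard Gaussians, by \eqref{u} and the symmetry
$\lambda\mapsto-\lambda$.

We recall the Wick notation \cite[Chapter 3]{Jan}. The vector $a$ is standard
Gaussian in the real Euclidean space
$\{b\in\mathbb C^\Lambda:b_{-\lambda}=\overline{b_\lambda}\}$. Let $\xi_j$ be its
coordinates in an orthonormal basis. For a polynomial $P$ in $a$, the variable
$\wick P$ is obtained by replacing each monomial $\xi^\alpha$ by the Hermite
polynomial $H_\alpha(\xi)=\prod_jH_{\alpha_j}(\xi_j)$. It does not depend on the
basis. The $q$-th Wiener chaos consists of the $\wick P$ with $P$ homogeneous of
degree $q$. Every $F=F(a)\in L^2$ is the orthogonal sum of its projections $F[q]$
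onto these spaces. For complex linear forms $\ell_j,\ell_j'$, Wick's formula
\cite[Theorem 3.9]{Jan} reads
\begin{equation}\label{wick}
\E\big[\wick{\ell_1\cdots\ell_q}\ \overline{\wick{\ell'_1\cdots\ell'_q}}\big]
=\sum_{\tau\in\mathfrak S_q}\prod_{j=1}^q
\E\big[\ell_j\overline{\ell'_{\tau(j)}}\big].
\end{equation}

Let $\psi$ be the entire function with $\psi''(y)=e^{-y^2/2}$, $\psi(0)=1$ and
$\psi'(0)=0$. Expand
\begin{equation}\label{Phi}
e^{-x^2/2}\psi(y)=\sum_{j,k\ge0}
\frac{(-1/2)^{j+k}\,x^{2j}y^{2k}}{j!\,k!\,(1-2k)}=\sum_{q\ge0}P_q(x,y),
\end{equation}
with $P_q$ homogeneous of degree $q$. Thus $P_q=0$ for odd $q$, and
\begin{equation}\label{P}
P_0=1,\qquad P_2=\frac{y^2-x^2}2,\qquad P_4=\frac{3x^4-6x^2y^2-y^4}{24}.
\end{equation}
For an interval $I\subset[0,L]$, let $\Zc(I)$ be the number of zeros of
$t\mapsto x_t$ in $I$.

\begin{lemma}\label{expansion}
We have $\Zc(I)\in L^2$, and for all $q\ge0$
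\[
\Zc(I)[q]=\sqrt{2n}\int_I\wick{P_q(x_t,y_t)}\,dt .
\]
\end{lemma}

\subsection{Plan of the paper}

In \S\ref{Smain} we state two approximations to $\Zc_n$ and deduce the theorems.
In \S\ref{Stail} we prove Lemma \ref{expansion} and bound the tail of the
expansion. The two approximations are proved in \S\ref{Sprop}. The lattice point
estimates are in the appendix.

\section{Proofs of the main results}\label{Smain}

The summands of $V_n$ are independent, centred, and of size $O(N^{-1/2})$ in
$L^6$. Hence $V_n$ is bounded in $L^6$. Since $\Var|a_\lambda|^2=1$, its
covariance matrix is $\Sigma_{\eta_n}$. By Lyapunov's Central Limit Theorem,
\begin{equation}\label{clt}
V_n\to\Sigma_\eta^{1/2}G\quad\text{in law, whenever $N\to\infty$ and
$\eta_n\to\eta$.}
\end{equation}
Every subsequence of $\{n\}$ has a further subsequence along which $\eta_n$
converges. So it suffices to check each limit below along such subsequences.

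\subsection{Proof of Theorem \ref{th1}}

\begin{proposition}\label{linear}
For all $n\in S$,
\[
\Zc_n-\E\Zc_n=\sqrt{\frac nN}\,
\Big(\langle J,V_n\rangle+O_{L^2}(N^{-1/4})\Big),
\]
and the error is orthogonal to the main term.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1} assuming Proposition \ref{linear}]
By \eqref{u},
\begin{equation}\label{B}
4B_\Cc(\mu)-L^2=\int\big(L+\langle u(\theta),J\rangle\big)^2d\mu(\theta)-L^2
=\langle\Sigma_\eta J,J\rangle .
\end{equation}
For $\mu=\mu_n$ this is the variance of $\langle J,V_n\rangle$, so Proposition
\ref{linear} gives \eqref{RWvar}. As this variance is bounded away from zero,
\[
\widetilde\Zc_n=\frac{\langle J,V_n\rangle}
{\sqrt{\langle\Sigma_{\eta_n}J,J\rangle}}+O_{L^2}(N^{-1/4}),
\]
and \eqref{clt} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

The uniform measure has $\Sigma_0=\frac12\mathrm{Id}$. So \eqref{B} shows that
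$\Cc$ is static if and only if $J=0$, which is the criterion of
\cite[Corollary 7.2]{RuW}.

\begin{proposition}\label{quadratic}
If $J=0$ and $\{n\}$ is $\delta$-separated, then
\[
\Zc_n-\E\Zc_n=-\frac{\sqrt{2n}}{4N}\Big(\langle\Gamma V_n,V_n\rangle
-\E\langle\Gamma V_n,V_n\rangle+O_{L^2}(N^{-1/8})\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th2} assuming Proposition \ref{quadratic}]
Let $Q_\eta=\Sigma_\eta^{1/2}\Gamma\Sigma_\eta^{1/2}$. By \eqref{u} and $J=0$,
\[
16A_\Cc(\mu)-L^2=\iint\big(L+\langle\Gamma u(\theta),u(\theta')\rangle\big)^2
d\mu(\theta)\,d\mu(\theta')-L^2=\tr Q_\eta^2 .
\]
The matrix $\Gamma$ is positive definite, because $\phi$ is continuous and not
constant. As $\Sigma_\eta\ne0$, the continuous function $\tr Q_\eta^2$ is positive
on $[-1,1]$, hence bounded away from zero.

Since $J=0$, we have $(f,g)^\top=\frac12u(\phi)$. Therefore
$\langle Q_\eta G,G\rangle=c_1G_1^2+c_2G_2^2+c_3G_1G_2$, and
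\[
\Mc(\mu)=\Mc_\eta:=
\frac{\tr Q_\eta-\langle Q_\eta G,G\rangle}{\sqrt{2\tr Q_\eta^2}} ,
\]
a variable with mean $0$ and variance $1$.

Suppose that $\eta_n\to\eta$. By \eqref{clt}, $\langle\Gamma V_n,V_n\rangle$ tends
in law to $\langle Q_\eta G,G\rangle$. It is bounded in $L^3$, so its mean and
variance converge too. Proposition \ref{quadratic} now gives
\[
\Var(\Zc_n)\sim\frac{2n}{16N^2}\cdot2\tr Q_\eta^2
\sim\frac n{4N^2}\tr Q_{\eta_n}^2,\qquad
\widetilde\Zc_n\to\Mc_\eta\ \text{ in law}.
\]
This proves (1).

For (2), let $\chi_n$ and $\kappa_\eta$ be the quantile functions of
$\widetilde\Zc_n$ and $\Mc_\eta$. Since $\Mc_\eta$ is a continuous function of $G$,
the support of its law is an interval, so $\kappa_\eta$ is continuous on $(0,1)$.
If $\eta_n\to\eta$, convergence in law therefore implies that $\chi_n$ and
$\kappa_{\eta_n}$ both tend to $\kappa_\eta$ at \emph{every} point of $(0,1)$.
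Hence $\chi_n-\kappa_{\eta_n}\to0$ pointwise along the whole sequence. On $(0,1)$
with Lebesgue measure, $\chi_n$ and $\kappa_{\eta_n}$ have the laws of
$\widetilde\Zc_n$ and $\Mc(\mu_n)$. Their difference is bounded in $L^2$, so it
also tends to zero in $L^1$.
\end{proof}

\section{Proof of Lemma \ref{expansion} and a tail bound}\label{Stail}

\subsection{Zeros in a short interval}

\begin{lemma}\label{local}
If $I$ has length $h\le n^{-1/2}$, then $\|\Zc(I)\|\ll1$.
\end{lemma}

\begin{proof}
By \eqref{xy}, the derivative $x_t^{(j)}$ is a centred Gaussian of variance
$O_j(n^j)$. Hence
\[
M:=h^5\sup_I|x^{(5)}|\le h^4\int_I|x^{(5)}|+h^5\int_I|x^{(6)}|
\]
satisfies $\E M^3\ll1$. Cut $I$ into $k$ equal pieces. If $\Zc(I)>4k$, some piece
contains five zeros. By Rolle's theorem each of $x,x',\dots,x^{(4)}$ vanishes
somewhere on it. So $|x|\le Mk^{-5}$ on that piece, and in particular at its
midpoint. A union bound over the midpoints gives
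\[
\Pb(\Zc(I)>4k)\le\Pb(M>k)+k\,\Pb(|G_1|\le k^{-4})\ll k^{-3}
\]
for all $k\ge1$, which bounds the second moment.
\end{proof}

\subsection{Proof of Lemma \ref{expansion}}

Lemma \ref{local} shows that $\Zc(I)\in L^2$ for every $I$. For any
$F=F(a)\in L^2$ and deterministic $b$, we have in orthonormal coordinates
\[
\E F(a+b)=\E\big[F(a)\,e^{\langle a,b\rangle-|b|^2/2}\big]
=\sum_\alpha\frac{\E[FH_\alpha]}{\alpha!}\,b^\alpha ,
\]
while $F=\sum_\alpha\E[FH_\alpha]H_\alpha/\alpha!$. Thus $F[q]=\wick P$, where $P$
is the term of degree $q$ in the Taylor series of $b\mapsto\E F(a+b)$.

Rice's formula \cite[Theorem 3.2]{AW} states that a Gaussian process $w$ with
$C^1$ paths and $\Var w_t>0$, centred or not, has on average
\[
\int_I\E\big[\,|w_t'|\bigm|w_t=0\big]\,p_{w_t}(0)\,dt
\]
zeros in $I$, where $p_{w_t}$ is the density of $w_t$. Apply it to
$w_t=x_t(a)+x_t(b)$. We have $\E|G_1+y|=\sqrt{2/\pi}\,\psi(y)$, since both sides
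are even, agree at $0$, and have the same second derivative. For $F=\Zc(I)$ we
obtain
\[
\E F(a+b)=\sqrt{2n}\int_Ie^{-x_t(b)^2/2}\,\psi(y_t(b))\,dt ,
\]
and the lemma follows from \eqref{Phi}.\qed

\subsection{The higher order chaoses}

For $v\in\Z^2$ put
\[
m_q(v)=\#\{(\lambda_1,\dots,\lambda_q)\in\Lambda^q:\lambda_1+\dots+\lambda_q=v\},
\qquad \sigma_q=\sum_{v\ne0}\frac{m_q(v)}{|v|}.
\]
Since the curvature of $\Cc$ does not vanish, van der Corput's lemma
\cite[Chapter VIII, \S1.2]{Ste} gives, for $v\in\Z^2$ and $\omega\in C^1[0,L]$,
\begin{equation}\label{vdC}
\Big|\int_0^L\omega(t)\,e_v(\gamma(t))\,dt\Big|
\ll\frac{\|\omega\|_{C^1}}{(1+|v|)^{1/2}} .
\end{equation}

\begin{lemma}\label{tail}
For $p\in\{4,6\}$,
\[
\Big\|\sum_{q\ge p}\Zc_n[q]\Big\|^2\ll\frac n{N^p}\,(m_p(0)+\sigma_p).
\]
\end{lemma}

\begin{proof}
Let $\rho(s,t)$ be the largest absolute value of the four covariances between
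$(x_s,y_s)$ and $(x_t,y_t)$. For even $q$, the absolute values of the coefficients
of $P_q$ add up to at most
\[
2^{-q/2}\sum_{j+k=q/2}\frac1{j!\,k!}=\frac1{(q/2)!},
\]
by \eqref{Phi}. So \eqref{wick} gives
\begin{equation}\label{pointwise}
\big|\E\big[\wick{P_q(x_s,y_s)}\ \wick{P_q(x_t,y_t)}\big]\big|
\le\frac{q!}{(q/2)!^2}\,\rho(s,t)^q\le(2\rho(s,t))^q .
\end{equation}

Partition $[0,L]$ into $\lceil L\sqrt n\rceil$ equal intervals $I$, and put
$R_I=\sum_{q\ge p}\Zc(I)[q]$. We claim that for all $I,I'$ in the partition
\begin{equation}\label{cells}
|\E[R_IR_{I'}]|\ll n\iint_{I\times I'}\rho^p .
\end{equation}
If $\rho\le1/4$ on $I\times I'$, this follows from Lemma \ref{expansion} by summing
\eqref{pointwise} over $q\ge p$. Otherwise $\rho\ge1/8$ on a subsquare of side
$\gg n^{-1/2}$, because $\rho$ is $O(\sqrt n)$-Lipschitz by \eqref{xy}. The right
side of \eqref{cells} is then $\gg1$. The left side is at most
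$\|\Zc(I)\|\,\|\Zc(I')\|\ll1$, by Lemma \ref{local}. This proves the claim.

Summing \eqref{cells} over $I,I'$ leaves us to bound the integral of $\rho^p$ over
$[0,L]^2$. As $p$ is even, $\rho^p$ is at most the sum of the $p$-th powers of the
four covariances. By \eqref{xy}, each covariance has the form
\[
r(s,t)=\frac1N\sum_{\lambda\in\Lambda}\omega_\lambda(s)e_\lambda(\gamma(s))\,
\overline{\widetilde\omega_\lambda(t)e_\lambda(\gamma(t))},
\]
with $\omega_\lambda,\widetilde\omega_\lambda$ uniformly bounded in $C^1$.
Expanding $r^p$ and applying \eqref{vdC} in each variable, we get
\[
\iint_{[0,L]^2}r^p\ll\frac1{N^p}\sum_v\frac{m_p(v)}{1+|v|}
\le\frac{m_p(0)+\sigma_p}{N^p}.\qedhere
\]
\end{proof}

\section{Proofs of Propositions \ref{linear} and \ref{quadratic}}\label{Sprop}

\subsection{Preliminaries}

The following lemma is proved in the appendix.

\begin{lemma}\label{lattice}
\begin{enumerate}
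\item Four points of $\Lambda$ with sum zero form two antipodal pairs. In
particular $m_4(0)\le3N^2$.
\item For all $n\in S$, $\sigma_2\ll N^{1/2}$ and $\sigma_4\ll N^{5/2}$.
\item Along a $\delta$-separated sequence, $\sigma_2+\sigma_4\ll N^{-2}$ and
$\sigma_6\ll N^{15/4}$.
\end{enumerate}
\end{lemma}

The \emph{diagonal part} $P^\circ$ of a polynomial $P$ in $a$ is obtained by keeping
only the monomials $a_{\lambda_1}\cdots a_{\lambda_q}$ with
$\lambda_1+\dots+\lambda_q=0$. Since
$\E[a_\lambda\overline{a_{\lambda'}}]=\mathbf 1_{\lambda=\lambda'}$, formula
\eqref{wick} shows that $\wick{P^\circ}$ and $\wick{P-P^\circ}$ are orthogonal, and
that
\[
\Big\|\sum c(\lambda_1,\dots,\lambda_q)\,\wick{a_{\lambda_1}\cdots a_{\lambda_q}}
\Big\|^2\le q!\sum|c(\lambda_1,\dots,\lambda_q)|^2 .
\]
Expand $\int_0^LP_q(x_t,y_t)\,dt$ using \eqref{xy}. By \eqref{vdC}, its coefficients
satisfy $|c|^2\ll_qN^{-q}(1+|\lambda_1+\dots+\lambda_q|)^{-1}$. Hence
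\begin{equation}\label{offdiag}
\Big\|\Zc_n[q]-\sqrt{2n}\int_0^L\wick{P_q(x_t,y_t)^\circ}\,dt\Big\|^2
\ll_q\frac{n\,\sigma_q}{N^q}.
\end{equation}

From \eqref{xy}, \eqref{u} and the symmetry $\lambda\mapsto-\lambda$ we read off
\begin{equation}\label{pairs}
(x_t^2)^\circ=X,\qquad(x_ty_t)^\circ=0,\qquad(y_t^2)^\circ=X+D_t,
\end{equation}
where
\[
X=\frac2N\sum_{\lambda\in\Lambda^+}|a_\lambda|^2,\qquad
D_t=\frac2N\sum_{\lambda\in\Lambda^+}|a_\lambda|^2
\langle u(\theta_\lambda),u(\phi(t))\rangle .
\]
Put $\beta_\lambda=\wick{|a_\lambda|^2}=|a_\lambda|^2-1$. Since
$\sum_{\Lambda^+}u(\theta_\lambda)=0$, replacing $|a_\lambda|^2$ by $\beta_\lambda$
does not change $D_t$. Thus
\begin{equation}\label{D}
\wick{D_t}=D_t=\sqrt{2/N}\,\langle V_n,u(\phi(t))\rangle .
\end{equation}

\subsection{Proof of Proposition \ref{linear}}

By \eqref{P} and \eqref{pairs}, $P_2(x_t,y_t)^\circ=D_t/2$. By \eqref{D}, the
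diagonal part of $\Zc_n[2]$ is therefore $\sqrt{n/N}\,\langle J,V_n\rangle$. The
rest of $\Zc_n-\E\Zc_n$ is orthogonal to it. By \eqref{offdiag} and Lemmas
\ref{tail} and \ref{lattice}, that rest has squared norm
\[
\ll n\Big(\frac{\sigma_2}{N^2}+\frac{m_4(0)+\sigma_4}{N^4}\Big)
\ll\frac n{N^{3/2}},
\]
as required.\qed

\subsection{Proof of Proposition \ref{quadratic}}

Now $J=0$, so $\int_0^LD_t\,dt=0$ identically and $\Zc_n[2]$ has no diagonal part.
We compute the diagonal part of $\Zc_n[4]$.

Write $P\equiv P'$ if $P-P'=\sum_{\Lambda^+}\varepsilon_\lambda|a_\lambda|^4$ with
deterministic $\varepsilon_\lambda=O(N^{-2})$, uniformly in $t$. By Lemma
\ref{lattice}(1), every quadruple with sum zero arises from one of the three
pairings of four indices. Only the rearrangements of
$(\lambda,\lambda,-\lambda,-\lambda)$ arise from more than one. So \eqref{pairs}
gives
\[
(x_t^4)^\circ\equiv3X^2,\qquad(x_t^2y_t^2)^\circ\equiv X(X+D_t),\qquad
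(y_t^4)^\circ\equiv3(X+D_t)^2 .
\]
By \eqref{P},
\[
P_4(x_t,y_t)^\circ\equiv\frac{9X^2-6X(X+D_t)-3(X+D_t)^2}{24}
=-\frac{D_t^2}8-\frac{XD_t}2 .
\]
The last term integrates to zero. Hence
$\int_0^LP_4(x_t,y_t)^\circ\,dt\equiv-W/8$, where
\[
W=\int_0^LD_t^2\,dt=\frac2N\langle\Gamma V_n,V_n\rangle .
\]

It remains to compare $\wick W$ with $W-\E W$. With
$w_{\lambda\lambda'}=4N^{-2}\langle\Gamma u(\theta_\lambda),u(\theta_{\lambda'})
\rangle$, the two expressions for $D_t$ give
\[
W=\sum_{\lambda,\lambda'\in\Lambda^+}w_{\lambda\lambda'}
|a_\lambda|^2|a_{\lambda'}|^2
=\sum_{\lambda,\lambda'\in\Lambda^+}w_{\lambda\lambda'}
\beta_\lambda\beta_{\lambda'} .
\]
For distinct $\lambda,\lambda'\in\Lambda^+$, the variables $a_\lambda$ and
$a_{\lambda'}$ involve disjoint sets of coordinates, so
$\wick{|a_\lambda|^2|a_{\lambda'}|^2}=\beta_\lambda\beta_{\lambda'}$. Therefore
\[
\wick W-(W-\E W)=\sum_{\lambda\in\Lambda^+}w_{\lambda\lambda}
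\big(\wick{|a_\lambda|^4}-\beta_\lambda^2+1\big).
\]
This sum, like $\sum\varepsilon_\lambda\wick{|a_\lambda|^4}$, has $N/2$ independent
centred terms of norm $O(N^{-2})$. We conclude that
\[
\int_0^L\wick{P_4(x_t,y_t)^\circ}\,dt=-\frac{W-\E W}8+O_{L^2}(N^{-3/2}).
\]
By \eqref{offdiag}, Lemmas \ref{tail} and \ref{lattice}(3), and \eqref{BB}, the
squared norm of $\Zc_n-\E\Zc_n+\sqrt{2n}\,(W-\E W)/8$ is then
\[
\ll n\Big(\frac{\sigma_2}{N^2}+\frac{\sigma_4}{N^4}+\frac1{N^3}
+\frac{m_6(0)+\sigma_6}{N^6}\Big)\ll\frac n{N^{9/4}},
\]
which is the assertion.\qed

\appendix

\section{Lattice point sums: proof of Lemma \ref{lattice}}

Put $R=\sqrt n$ and $\Delta=N^6$, so that $\Delta=n^{o(1)}$. In proving (2) and (3)
we may assume that $n$ is large.

\subsection{Sums of four points}

Regard $\lambda_1,\dots,\lambda_4\in\Lambda$ as complex numbers, and set
$s=\lambda_1+\lambda_2+\lambda_3$ and $v=s+\lambda_4$. Since
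$1/\lambda_j=\overline{\lambda_j}/n$,
\begin{align*}
(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1)
&=\lambda_1\lambda_2\lambda_3
\Big(s\Big(\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}\Big)-1\Big)\\
&=\lambda_1\lambda_2\lambda_3\,\frac{|s|^2-n}n .
\end{align*}
As $\big||s|-R\big|\le|v|$ and $|s|+R\le4R$, it follows that
\begin{equation}\label{product}
|\lambda_1+\lambda_2|\,|\lambda_2+\lambda_3|\,|\lambda_3+\lambda_1|\le4n|v| .
\end{equation}
If $v=0$, one of the factors vanishes. This proves the classical fact (1).

Now let $v\ne0$, and let $d\le2R$ be the least distance between distinct points of
$\Lambda$. A non-zero sum of two points of $\Lambda$ has modulus at least $d$. If a
factor in \eqref{product} vanishes, then $v$ is such a sum, and $|v|\ge d$.
Otherwise all three factors are at least $d$. One of them is at least $R$, because
their squares add up to $3n+|s|^2$. In both cases $|v|\ge d^2/(4R)$. Along a
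$\delta$-separated sequence this is $\gg n^{2\delta}$, so for large $n$
\begin{equation}\label{gap}
\lambda_1+\dots+\lambda_4\ne0\quad\Longrightarrow\quad
|\lambda_1+\dots+\lambda_4|>2\Delta .
\end{equation}

\subsection{The sums $\sigma_q$}

Let $\nu_q$ be the number of $q$-tuples in $\Lambda^q$ whose sum has modulus at most
$\Delta$. For $1\le K\le\Delta$, splitting $\sigma_q$ at $|v|=K$ and $|v|=\Delta$
gives
\begin{equation}\label{split}
\sigma_q\ll K\max_{v\ne0}m_q(v)+\frac{\nu_q}K+\frac{N^q}\Delta .
\end{equation}
Two distinct circles meet in at most two points, so $m_2(v)\le2$ for $v\ne0$. By
Cauchy--Schwarz and $\Lambda=-\Lambda$,
\begin{equation}\label{CS}
m_{2k}(v)=\sum_wm_k(w)\,m_k(v-w)\le\sum_wm_k(w)^2=m_{2k}(0).
\end{equation}

\begin{proof}[Proof of (2)]
Three distinct points of $\Lambda$ span a lattice triangle of area at least $1/2$
and circumradius $R$. The product of its sides is $4R$ times its area, hence at
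least $2R$. So for large $n$ every disc of radius $\Delta$ contains at most two
points of $\Lambda$, and $\nu_q\le2N^{q-1}$. Now apply \eqref{split} with
$K=N^{1/2}$, using $m_2(v)\le2$ and $m_4(v)\le m_4(0)\le3N^2$.
\end{proof}

\begin{proof}[Proof of (3)]
A sum of two points of $\Lambda$ is also a sum of four. So \eqref{gap} gives
$\sigma_2,\sigma_4\le N^4/\Delta=N^{-2}$.

Next we bound $\nu_6$. If a sextuple counted by $\nu_6$ has
$\lambda_5+\lambda_6=0$, then $\lambda_1+\dots+\lambda_4=0$ by \eqref{gap}. There
are at most $3N^3$ of these. For the others, fix $\lambda_1,\dots,\lambda_4$. By
\eqref{gap}, distinct values of $\lambda_5+\lambda_6$ are more than $2\Delta$
apart, so at most one value is admissible. Being non-zero, it is attained at most
twice. Thus $\nu_6\le3N^3+2N^4$.

Finally, $m_6(v)\ll N^{7/2}$ by \eqref{CS} and \eqref{BB}. Taking $K=N^{1/4}$ in
\eqref{split} gives $\sigma_6\ll N^{15/4}$.
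\end{proof}

\end{document}
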